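\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{algorithm}{Algorithm}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SNP}{\ensuremath{\mathsf{SNP}}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\str}{str}

\title{A Short Proof of the Metatheorem for Strict NP\\ on Bounded-Treedepth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Depian, Ganian, Greilhuber, Gr\"undel, and Wietheger recently showed that one
algorithm decides whether a structure $\RR$ satisfies a Strict NP sentence
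$\varphi$ in time $f(|\varphi|,\td(\RR))\cdot|\RR|$, where $f$ is computable
and $\td$ denotes treedepth. Their algorithm also constructs witness relations.
We give a short proof of the full theorem. We encode the input as a labeled
tree and enclose it between two expansions of a single small pattern. Either
the smaller expansion violates $\varphi$, or a solution for the larger one can
be written down directly and restricted to the input. The proof relies only on
Higman's lemma and one application of Ramsey's theorem.
\end{abstract}

\section{Introduction}

Higman's lemma~\cite{Higman} states that finite sequences over a
well-quasi-order are again well-quasi-ordered. Applied once per level, it shows
the same for labeled trees of bounded height, and hence for graphs of bounded
treedepth under the induced subgraph relation~\cite{Ding}. A hereditary
property therefore has only finitely many minimal obstructions of any given
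treedepth. The lemma does not say how to find them.

This matters for \emph{Strict NP} (\SNP), the class of problems defined by
sentences
\begin{equation}\label{eq:snp}
  \varphi=\exists R_1\cdots\exists R_r\,\forall x_1\cdots\forall x_k\,\psi ,
\end{equation}
where the $R_i$ are relation variables of any arity and $\psi$ is
quantifier-free. Such properties are hereditary, so each has \emph{some}
linear-time algorithm for each treedepth bound. Depian, Ganian, Greilhuber,
Gr\"undel, and Wietheger~\cite{DGGGW} proved that a single algorithm handles
all sentences and all bounds, with computable parameter dependence. They
deduced that stack number, queue number, track number, twin-width, and boxicity
are fixed-parameter tractable by treedepth. Their proof is the only one we know
of. Much of it is spent on types of vertices and tuples, and on how these types
behave when the input is pruned or inflated.

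\subsection*{Our Contribution}

We give a short proof of their main theorem, including its refined bound for
constructing witnesses.

\begin{alphatheorem}[Depian et al.~\cite{DGGGW}]\label{thm:main}
There are an algorithm and a computable function $f$ with the following
properties. Given an \SNP{} sentence $\varphi$ as in~\eqref{eq:snp} and a
relational structure $\RR$, the algorithm decides whether $\RR\models\varphi$
in time $f(|\varphi|,\td(\RR))\cdot|\RR|$. If $\RR\models\varphi$ and a
non-empty set $Q\subseteq[r]$ is given, it outputs the relations
$(R_i)_{i\in Q}$ of a solution in time
$f(|\varphi|,\td(\RR))\cdot|\RR|^{\max_{i\in Q}\ar(R_i)}$.
\end{alphatheorem}

The simplification comes from embedding the input into a larger, completely
regular structure and solving the problem there. Solutions restrict to
substructures for free, so we never have to compare the types of tuples in the
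input with those in a modified copy of it.

\subparagraph*{Related Work.}
We keep the overall strategy of~\cite{DGGGW}: count similar subtrees up to a
threshold, and raise the threshold until there is either a small obstruction or
a solution that depends only on the relative order of indices.
Section~\ref{sec:comparison} explains what changes.

The individual tools are older. Order-invariant solutions go back to Ramsey's
decision procedure for universal sentences~\cite{Ramsey}, and
Lemmas~\ref{lem:extend} and~\ref{lem:ramsey} adapt his argument. Kolaitis and
Vardi~\cite{KV} used Ramsey arguments for \SNP. Related ideas underlie the
canonical functions of Bodirsky, Pinsker, and Tsankov~\cite{BPT} and the work
of Klin et al.~\cite{KKOT} on infinite constraint systems. Encoding by labeled
trees and counting subtrees up to a threshold are standard; see Gajarsk\'y and
Hlin\v{e}n\'y~\cite{GH}. Our patterns are a form of the usual finite notation
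for ideals of a well-quasi-order~\cite{Ideals}, and testing ideals to make a
finiteness statement effective is an idea of Valk and Jantzen~\cite{VJ}. Bodor,
Braunfeld, and Hanson~\cite{BBH} give a model-theoretic counterpart of covering
a hereditary class by finitely many patterns. We use none of these results as a
black box.

\section{Technical Overview}

A depth-first search turns $\RR$ into a labeled tree $T$ of bounded height. A
\emph{pattern} $P$ is such a tree in which some nodes are starred, and its
\emph{expansion} $P[n]$ repeats every starred subtree $n$ times. Fix a
threshold $p$. Going up $T$, replace every group of at least $p$ equal sibling
subtrees by one starred copy. This gives a pattern $P$ of bounded size with
\begin{equation}\label{eq:sandwich}
  P[p]\ \hookrightarrow\ T\ \hookrightarrow\ P[n],
\end{equation}
where $n$ is the number of nodes of $T$ and the arrows are embeddings.

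If $P[p]$ violates $\varphi$, then so does $T$. Otherwise, provided $p$ is
large enough, Higman's lemma shows that every expansion of $P$ satisfies
$\varphi$. Ramsey's theorem then gives a \emph{rule}: a finite table that
defines a solution on every expansion by comparing copy numbers.
By~\eqref{eq:sandwich}, this also solves $T$.

We do not know in advance which $p$ is large enough. But only finitely many
patterns arise for a given $p$, and for each we can test whether $P[p]$
violates $\varphi$ or $P$ has a rule. We take the first $p$ for which all of
them pass this test.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and apply maps to tuples entry by entry. The
notation $\OO_z(N)$ stands for $c(z)\cdot N$ with $c$ computable. Running times
refer to the usual RAM model.

\paragraph{Structures and Treedepth.}
A structure $\RR=(V,E_1,\dots,E_b)$ has a finite non-empty domain $V$. Its size
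$|\RR|$ is $|V|$ plus the total length of its tuples. In its \emph{Gaifman
graph}, two distinct elements are adjacent if they share a tuple. In a rooted
forest, roots have depth $1$, the height is the largest depth, and each node
counts as its own ancestor. The \emph{treedepth} $\td(\RR)$ is the least height
of a rooted forest on $V$ in which every edge of the Gaifman graph joins a node
to an ancestor.

\paragraph{Strict NP.}
We follow the conventions of~\cite{DGGGW}. All arities are positive, $\psi$ may
use equality, and all variables and input relations occur in $\psi$. The length
$|\varphi|$ bounds $k$ and all arities. Up to renaming, the sentences of a
given length form a finite, computable list. A \emph{solution} for $\RR$ is a
tuple $S=(S_1,\dots,S_r)$ of relations on $V$ that makes $\forall\bar x\,\psi$
true. An \emph{embedding} of structures is an isomorphism onto an induced
substructure.

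\begin{observation}\label{obs:pullback}
If $g$ embeds $\RR'$ into $\RR$ and $S$ is a solution for $\RR$, then the
preimages $\{\bar u: g(\bar u)\in S_i\}$ form a solution $g^{-1}(S)$ for
$\RR'$.
\end{observation}

Indeed, each atom of $\psi$ has the same truth value at a $k$-tuple and at its
image.

\paragraph{Two Classical Theorems.}
A quasi-order is \emph{well} if every infinite sequence $a_1,a_2,\dots$ has
positions $i<j$ with $a_i\le a_j$.

\begin{fact}[Higman~\cite{Higman}]\label{fact:higman}
Let $A$ be well-quasi-ordered. Put $(a_1,\dots,a_s)\le(b_1,\dots,b_t)$ if there
are $j_1<\dots<j_s$ with $a_i\le b_{j_i}$ for all $i$. This
well-quasi-orders the finite sequences over $A$.
\end{fact}

\begin{fact}[Ramsey~\cite{Ramsey}]\label{fact:ramsey}
For all $m,c\ge1$ there is an $n$ such that, whenever the $m$-element subsets
of $[n]$ are colored with $c$ colors, some $H\subseteq[n]$ of size $2m$ has all
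its $m$-element subsets in one color.
\end{fact}

\section{Proving the Metatheorem}

Throughout, $\varphi$ is as in~\eqref{eq:snp}, $h\ge1$ is a bound on the height
of our trees, and $m=|\varphi|\cdot h$.

\subsection{Trees, Patterns, and Expansions}

\begin{definition}[Tree]
A \emph{label} is a set of pairs $(E_j,\bar d)$ with $j\in[b]$ and
$\bar d\in[h]^{\ar(E_j)}$. A \emph{tree} is a finite rooted tree of height at
most $h$ with a label on each node. An \emph{embedding} of trees is an
injection that preserves the root, parents, and labels.

A tree $T$ defines a structure $\str(T)$ on its nodes. A tuple $\bar u$ with
depths $\bar d$ lies in $E_j$ if it has an entry $u$ such that all entries are
ancestors of $u$ and the label of $u$ contains $(E_j,\bar d)$. A
\emph{solution} for $T$ is one for $\str(T)$. We call $T$ \emph{good} if it has
a solution, and \emph{bad} otherwise.
\end{definition}

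An embedding of trees preserves depths and labels, and it preserves the
ancestor relation in both directions. It is therefore an embedding of the
associated structures. By Observation~\ref{obs:pullback}, a tree into which a
bad tree embeds is bad.

\begin{lemma}[Encoding]\label{lem:encode}
Given $\varphi$ and $\RR$, one can compute a height $h\le2^{\td(\RR)}$ and a
tree $T$ with $\str(T)=\RR$ in time $\OO_{\varphi,\td(\RR)}(|\RR|)$.
\end{lemma}
\begin{proof}
Build the Gaifman graph from the tuples and run depth-first search on it. In
the resulting forest, every edge of the graph joins a node to an ancestor, and
every root-to-leaf path is a path of the graph. A path of treedepth at most $d$
has fewer than $2^d$ vertices (see~\cite{NO}). This follows by induction, since
deleting the root of a witnessing tree leaves at most two paths of treedepth at
most $d-1$. Making all other roots children of the first root thus gives a
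rooted tree of height $h\le2^{\td(\RR)}$.

Start with empty labels. For each tuple $\bar u\in E_j$, the distinct entries
are pairwise adjacent, so they are all ancestors of the deepest entry $u$. Add
$(E_j,\bar d)$ to the label of $u$, where $\bar d$ lists the depths in
$\bar u$. An ancestor of $u$ is determined by its depth, so this puts $\bar u$,
and no other tuple, into the relation $E_j$ of $\str(T)$.
\end{proof}

\begin{definition}[Pattern and expansion]
A \emph{pattern} $P$ is a tree in which some non-root nodes are starred. For a
finite set $X$ of positive integers, the \emph{expansion} $P[X]$ is the
following tree. Its nodes are the pairs $(w,\bar a)$, where $w$ is a node of
$P$ and $\bar a$ is a sequence over $X$ with one entry for each starred
ancestor of $w$. These entries are the \emph{indices} of the node. The node
$(w,\bar a)$ has the label of $w$. Its children are $(w',\bar a)$ for each
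unstarred child $w'$ of $w$, and $(w',\bar aj)$ for each starred child $w'$ and
each $j\in X$. We write $P[n]$ when $X=[n]$.
\end{definition}

The following is immediate from the definition, and we use it throughout.

\begin{observation}[Renaming]\label{obs:rename}
Applying an injection $g\colon X\to Y$ to all indices gives an embedding
$P[X]\to P[Y]$, which we also call $g$. In particular, $P[X]\subseteq P[Y]$ if
$X\subseteq Y$.
\end{observation}

Fix $p\ge1$ and a tree $T$. We assign a pattern $\pi(v)$ to each node $v$ from
the bottom up, identifying isomorphic patterns. The root of $\pi(v)$ has the
label of $v$. For each pattern $P'$, let $c$ be the number of children $u$ of
$v$ with $\pi(u)=P'$. Below the root we attach $c$ copies of $P'$ if $c<p$, and
one copy with its root starred if $c\ge p$. The pattern assigned to the root of
$T$ is denoted by $\pi_p(T)$.

Only finitely many patterns arise in this way. Let $\Pi_p^0=\emptyset$. Form
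the members of $\Pi_p^{j+1}$ by choosing a root label and attaching, for each
$P'\in\Pi_p^j$, either fewer than $p$ unstarred copies or one starred copy. The
set $\Pi_p=\Pi_p^h$ is finite and computable from $\varphi$, $h$, and $p$. By
induction on the height, it contains $\pi_p(T)$ for every tree $T$.

\begin{lemma}[Sandwich]\label{lem:sandwich}
Let $T$ be a tree with $n$ nodes and let $P=\pi_p(T)$. There is an embedding
$e\colon T\to P[n]$ whose image contains $P[p]$. In particular, $P[p]$ embeds
into $T$. Both $P$ and $e$ can be computed in time $\OO_{\varphi,h,p}(n)$.
\end{lemma}
\begin{proof}
Map the root to the root and proceed downwards. We maintain that if
$e(v)=(w,\bar a)$, then the subtree of $P$ at $w$ is $\pi(v)$, disregarding a
star on $w$. For each pattern $P'$, let $v_1,\dots,v_c$ be the children of $v$
with $\pi(v_j)=P'$.
\begin{itemize}
\item If $c<p$, they correspond to unstarred children $w_1,\dots,w_c$ of $w$.
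  Put $e(v_j)=(w_j,\bar a)$.
\item If $c\ge p$, they correspond to one starred child $w'$ of $w$.
  Put $e(v_j)=(w',\bar aj)$.
\end{itemize}
Since $c\le n$, this maps the children of $v$ injectively to children of $e(v)$
in $P[n]$, and it preserves labels. Since $c\ge p$ in the second case, every
child of $e(v)$ that lies in $P[p]$ is reached. By induction on the depth, $e$
is an embedding and its image contains $P[p]$.

All patterns $\pi(v)$ lie in $\Pi_p$. Hence computing them bottom-up, and then
$e$ top-down, takes time $\OO_{\varphi,h,p}(1)$ per node and per edge of $T$.
\end{proof}

\subsection{Extending Rules}

For a tuple $\bar u$ of nodes of an expansion of $P$, let $I(\bar u)$ be the
set of all indices occurring in it. Its \emph{shape} $\bar u^\circ$ is obtained
by replacing each index with its rank in $I(\bar u)$, the smallest index having
rank $1$. If $\bar u$ has at most $|\varphi|$ entries, then
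$|I(\bar u)|\le m$, so $\bar u^\circ$ is a tuple of $P[m]$. Renaming by a
strictly increasing map $g$ does not change ranks, so
$g(\bar u)^\circ=\bar u^\circ$.

\begin{definition}[Rule]
A \emph{rule} for $P$ is a solution $\sigma$ for $P[m]$ such that
$\bar u\in\sigma_i\iff\bar u^\circ\in\sigma_i$ for all $i\in[r]$ and all
$\ar(R_i)$-tuples $\bar u$ of $P[m]$.
\end{definition}

\begin{lemma}[Extension]\label{lem:extend}
Let $\sigma$ be a rule for $P$. For every $n$, the relations
$S_i=\{\bar u:\bar u^\circ\in\sigma_i\}$ on $P[n]$ form a solution for $P[n]$.
\end{lemma}
\begin{proof}
Let $\bar v$ be a $k$-tuple of $P[n]$, let $I=I(\bar v)$, and let
$g\colon I\to[m]$ be strictly increasing. Every $\ar(R_i)$-tuple $\bar u$ of
$P[I]$ satisfies
\[
  \bar u\in S_i\iff\bar u^\circ\in\sigma_i
  \iff g(\bar u)^\circ\in\sigma_i\iff g(\bar u)\in\sigma_i .
\]
So the restriction of $S$ to $P[I]$ is the solution $g^{-1}(\sigma)$. As
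$\bar v$ lies in $P[I]$, the formula $\psi$ holds at $\bar v$.
\end{proof}

\subsection{Rules Exist}

\begin{lemma}\label{lem:ramsey}
If $P[n]$ is good for every $n$, then $P$ has a rule.
\end{lemma}
\begin{proof}
Let $c$ be the number of solutions for $P[m]$. Take $n$ from
Fact~\ref{fact:ramsey} and a solution $S$ for $P[n]$. For an $m$-element set
$J\subseteq[n]$, let $g_J\colon[m]\to J$ be the increasing bijection, and color
$J$ with the solution $g_J^{-1}(S)$ for $P[m]$. We obtain a set $H$ of size
$2m$ whose $m$-element subsets all have the same color $\sigma$.

We claim that $\sigma$ is a rule. Let $L$ consist of the $m$ smallest elements
of $H$, and let $\bar u$ be an $\ar(R_i)$-tuple of $P[m]$. Extend
$g_L(I(\bar u))$ to an $m$-element set $J$ by adding elements of
$H\setminus L$. The added elements are larger than all elements of $L$, so
$g_J(\bar u^\circ)=g_L(\bar u)$. Since $L$ and $J$ both have color $\sigma$,
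\[
  \bar u\in\sigma_i\iff g_L(\bar u)\in S_i
  \iff g_J(\bar u^\circ)\in S_i\iff\bar u^\circ\in\sigma_i .\qedhere
\]
\end{proof}

\begin{lemma}[Threshold]\label{lem:threshold}
There is a $p\ge1$, depending only on $\varphi$ and $h$, such that for every
pattern $P$, either $P[p]$ is bad or $P$ has a rule.
\end{lemma}
\begin{proof}
Trees are well-quasi-ordered by embeddability, by induction on the height.
Indeed, there are finitely many labels, so an infinite sequence of trees has an
infinite subsequence with a common root label. List the subtrees below each
root in any order. Fact~\ref{fact:higman}, applied to these lists, gives an
earlier tree that embeds into a later one.

Call a bad tree \emph{minimal} if no bad tree with fewer nodes embeds into it.
Every bad tree contains a minimal one. Minimal bad trees of different sizes do
not embed into each other, so there is an $s\ge1$ such that all of them have at
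most $s$ nodes. Put $p=sh$.

Suppose that $P$ has no rule. By Lemma~\ref{lem:ramsey}, some $P[n]$ is bad, so
it contains a bad tree with at most $s$ nodes. The set $I$ of indices of these
nodes has size at most $p$, and $P[I]$ is bad. Any injection $I\to[p]$ embeds
$P[I]$ into $P[p]$, so $P[p]$ is bad.
\end{proof}

\subsection{The Algorithm}

\begin{algorithm}
On input $\varphi$ and $\RR$, do the following.
\begin{enumerate}
\item Compute $h$ and $T$ by Lemma~\ref{lem:encode}.
\item For $p=1,2,\dots$, test by brute force whether, for every $P\in\Pi_p$,
  the tree $P[p]$ is bad or $P$ has a rule. Stop at the first $p$ that passes,
  and keep the rules found.
\item Compute $P=\pi_p(T)$ and $e$ by Lemma~\ref{lem:sandwich}. Reject if
  $P[p]$ is bad, and accept otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each test in Step~2 is finite, and the loop stops by
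Lemma~\ref{lem:threshold}. If the algorithm rejects, then the bad tree $P[p]$
embeds into $T$, so $\RR\not\models\varphi$. If it accepts, then
$P\in\Pi_p$ has a rule $\sigma$. Let $n=|V|$. Lemma~\ref{lem:extend} gives a
solution for $P[n]$, and its preimage under $e$ is the solution
\begin{equation}\label{eq:witness}
  S_i=\{\bar u\in V^{\ar(R_i)}: e(\bar u)^\circ\in\sigma_i\}\qquad(i\in[r])
\end{equation}
for $\RR$. So the algorithm is correct. Note that it never builds $P[n]$.

Step~2 depends only on $\varphi$ and $h$, and it always stops. Its running time
and the final value of $p$ are therefore computable functions of $\varphi$ and
$h$: run it and count. Hence Step~3 takes time $\OO_{\varphi,h}(n)$. Taking the
maximum over all $h\le2^{\td(\RR)}$ and over the finitely many sentences of
length $|\varphi|$ bounds the time of all three steps by
$\OO_{|\varphi|,\td(\RR)}(|\RR|)$.

To output $(S_i)_{i\in Q}$, we test each tuple using~\eqref{eq:witness}. One
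test sorts at most $m$ indices and looks up the resulting shape in $\sigma_i$,
which takes time $\OO_{\varphi,h}(1)$. There are at most $r\,n^{a}$ tests,
where $a=\max_{i\in Q}\ar(R_i)\ge1$. The total time is thus
$\OO_{|\varphi|,\td(\RR)}(|\RR|^{a})$.
\end{proof}

\subsection{Comparison with Depian et al.}\label{sec:comparison}

Our patterns, shapes, and rules play the roles of the vertex types, route
patterns, and pure solutions of~\cite{DGGGW}. Three changes remove most of the
work surrounding these notions.

First, Depian et al.\ extend a solution from a pruned copy of the input, and
they obtain that solution from an inflated copy. They must show that both
operations respect their types, that route patterns determine the input
relations, and that each route pattern is realized after pruning. Here the
input occurs only in Lemmas~\ref{lem:encode} and~\ref{lem:sandwich}. The other
lemmas concern expansions, whose nodes carry their indices by definition, and
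the only symmetry needed is Observation~\ref{obs:rename}.

Second, they apply Ramsey's theorem once for each route pattern, with nested
bounds. Using entire solutions as colors makes one application enough.

Third, every labeling of a tree defines a structure, so no relations have to be
copied and Higman's lemma applies directly. We need neither obstruction sets of
structures nor an algorithm for computing treedepth. As in~\cite{DGGGW}, the
proof gives no closed formula for $f$.

\section{Two Further Consequences}

\paragraph{Obstructions.}
Let $\RR$ have treedepth at most $d$ and violate $\varphi$, while all its
proper induced substructures satisfy $\varphi$. The algorithm rejects $\RR$, so
$\str(P[p])$ violates $\varphi$ and embeds into $\RR$. By minimality, it is
isomorphic to $\RR$. This bounds $|V|$ by a computable function of $|\varphi|$
and $d$, and recovers the result of~\cite{DGGGW} that the minimal obstructions
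can be computed.

\paragraph{Shrub-Depth.}
A \emph{tree-model}~\cite{Shrub} of a graph $G$ is a rooted tree whose leaves
are the vertices of $G$. The leaves lie at distance $d$ from the root and have
colors in $[c]$, and a table determines the adjacency of two leaves from their
colors and their distance. If $G$ is given by a tree-model with $n$ nodes, then
Theorem~\ref{thm:main} holds with $f(|\varphi|,c,d)$ in place of
$f(|\varphi|,\td(\RR))$ and $n$ in place of $|\RR|$.

To see this, note that after Lemma~\ref{lem:encode} we used only three facts
about the encoding: there are finitely many labels, $\str$ is computable, and
embeddings of trees are embeddings of structures. Now take $h=d+1$ and the
labels $0,\dots,c$, with $0$ on the inner nodes of the model. Let $\str(T)$
consist of the set $U$ of nodes with non-zero labels and the edges that the
table prescribes between them. All three facts remain true, since embeddings
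preserve distances. Replace $\psi$ by
$(U(x_1)\wedge\dots\wedge U(x_k))\to\psi$, run Steps~2 and~3 on the model, and
restrict the solution to $U$. There are finitely many tables for given $c$ and
$d$, so the time bound follows as before.

\section*{AI Methodology}
The proof and the text were produced by Claude, an AI system. They have not
been refereed or formally verified.

\end{document}
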